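\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Br}{\mathrm{Br}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{\scshape Poitou--Tate duality in all degrees for function fields over higher local fields}
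\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

{\footnotesize
\noindent\textbf{Résumé.} Nous étendons la dualité de Poitou--Tate d'Izquierdo à tous les complexes bornés de tores, tous les poids motiviques et tous les degrés, pour les courbes sur un corps de séries de Laurent itérées à coefficients $p$-adiques. Pour des coefficients complexes, nous déterminons exactement les degrés où elle vaut. Nous obtenons aussi des suites de Poitou--Tate sans hypothèse d'annulation et une formule pour le corang de $\Sha^2$ d'un tore.

\medskip
\noindent\textbf{Abstract.} We extend Izquierdo's Poitou--Tate duality to all bounded complexes of tori, all motivic weights and all degrees, for curves over an iterated Laurent series field with $p$-adic coefficients. With complex coefficients we determine exactly the degrees in which it holds. We also obtain Poitou--Tate sequences with no vanishing hypothesis, and a formula for the corank of $\Sha^2$ of a torus. The formula decides when the earlier sequences are exact, and answers a question of Colliot-Thélène.\par}

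\section{\scshape Introduction}

\subsection{Context and motivation}

Poitou--Tate duality has analogues for the function field $K$ of a curve over a local field, the places being the closed points of the curve. Harari, Scheiderer and Szamuely treated tori over a $p$-adic base \cite{HS,HSS}, and Colliot-Thélène and Harari treated the base $\CC((t))$ \cite{CTH}. Izquierdo \cite{Iz} extended both theories to a $d$-local base field $k$. The dual of a torus $T$ is then the motivic complex $\tilde T=\hat T\otimes\Z(d)$.

His theorems have three restrictions. For a Galois lattice $M$, the unconditional duality concerns $\Sha^i(M\otimes\Z(a))$ in the two degrees $i=a+1,a+2$. Complexes have at most two terms, and require either an injectivity assumption or a bound on torsion in Milnor $K$-theory, which is verified only in weights at most $1$ (see also \cite{Iz2}). Finally, the Poitou--Tate sequences assume that $\Sha^2(L,\Gm)=0$ for a splitting field $L$, which can fail as soon as $k$ is not $p$-adic. The closest later work is that of Tian \cite{Ti}. For $p$-adic $k$ and a two-term complex of tori, he proves duality in all degrees, and a Poitou--Tate sequence when the differential is surjective or has finite kernel.

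In this article we remove these restrictions where that is possible, and show that elsewhere it is not. In \cite{Iz}, one of the two Tate--Shafarevich groups is always cut out by local conditions with values in groups of finite exponent. For a general complex neither is. We therefore argue with Selmer groups, as in the Cassels--Tate pairing and its generalisation by Flach \cite{Fl}. Two points need proof: the motivic local conditions are exact annihilators of each other, and global torsion classes are discrete in the adelic group.

We keep the standing assumption of \cite{Iz} that the $1$-local field attached to $k$ has characteristic $0$. We prove nothing about the other higher local fields, whose $p$-torsion cohomology is in general infinite; see \cite{Ga} for their local theory.

\subsection{Organisation of the article and statements of the main theorems}

Section 1 contains auxiliary results and Section 2 deals with finite coefficients. Duality is proved in Section 3, and its optimality in Section 4. We write $\overline B$ for the quotient of an abelian group $B$ by its maximal divisible subgroup $B_{div}$.

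\begin{theorem}[Theorems \ref{duality} and \ref{sharp}]\label{A}
Let $k$ be a $d$-local field as in \S\ref{notation}, with last residue field $k_0$, and let $K$ be the function field of a smooth projective $k$-curve. Let $C$ be a bounded complex of finitely generated discrete Galois modules over $K$. For $a,i\in\Z$, put
\[A=C\otimes^{\mathbf L}\Z(a),\qquad \tilde A=R\mathrm{Hom}(C,\Z)\otimes^{\mathbf L}\Z(d+1-a),\qquad j=d+4-i.\]
\begin{itemize}
\item[(i)] If $k_0$ is finite, there is a perfect pairing of finite groups
\[\overline{\Sha^i(A)}\times\overline{\Sha^{j}(\tilde A)}\to\Q/\Z .\]
\item[(ii)] If $k_0=\CC((t))$, the same holds provided that $H^{i-q}(C)$ is finite for every $q\in\{1,\dots,d+3\}\setminus\{a+1,a+2\}$.
\item[(iii)] Let $k_0=\CC((t))$, $0\le a\le d+1$ and $i\in\{1,\dots,d+3\}\setminus\{a+1,a+2\}$. Then there are a curve and a lattice $C$ for which exactly one of the two groups is zero.
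\end{itemize}
\end{theorem}

For instance, the duality for $\Sha^1$ of a two-term complex of tori \cite[Théorème 0.2(ii)]{Iz} holds for both kinds of $k_0$ with no injectivity assumption.

Section 3 also gives the exact sequences. Let $\Sel^q_n(A)$ be the inverse image of $\Sha^{q+1}(A)$ in $H^q(K,A\otimes^{\mathbf L}\Z/n)$, and put
\[\Sel^q(A)=\varprojlim_n\Sel^q_n(A),\qquad \mathcal H^q(A)=H^q(K,A)_{tors}/\Sha^q(A)_{div}.\]
When the Tate--Shafarevich groups are finite, these are just $H^q(K,A)_\wedge$ and $H^q(K,A)_{tors}$. The same use of Selmer groups occurs for abelian varieties in \cite{GT}.

\begin{theorem}[Theorem \ref{sequence} and Corollary \ref{lattice}]\label{B}
\leavevmode
\begin{itemize}
\item[(i)] In cases (i) and (ii) of Theorem \ref{A}, there is an exact sequence
\[\Sel^{i-1}(A)\to\PP^{i-1}(A)_\wedge\to\mathcal H^j(\tilde A)^D\to\mathcal H^i(A)\to\PP^i(A)_{tors}\to\Sel^{j-1}(\tilde A)^D.\]
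\item[(ii)] For every $K$-torus $T$, there is an exact sequence
\begin{align*}
0\to\Sha^{d+3}(\tilde T)^D&\to H^0(K,T)_\wedge\to\PP^0(T)_\wedge\to\mathcal H^{d+2}(\tilde T)^D\\
&\to H^1(K,T)\to\PP^1(T)\to\Sel^{d+1}(\tilde T)^D\\
&\to H^2(K,T)\to\PP^2(T)_{tors}\to(H^d(K,\tilde T)_\wedge)^D\to H^3(K,T).
\end{align*}
\end{itemize}
\end{theorem}

Section 5 computes the correction terms in (ii).

\begin{theorem}[Theorem \ref{corank} and Corollary \ref{criterion}]
For every $K$-torus $T$ there is an integer $\rho(T)\geq 0$, given explicitly by the successive semistable reductions of a cover splitting $T$, such that
\[\Sha^2(T)\cong(\Q/\Z)^{\rho(T)}\oplus\Sha^{d+1}(\tilde T)^D,\qquad
\Sha^{d+2}(\tilde T)\cong(\Q/\Z)^{\rho(T)}\oplus\Sha^1(T)^D.\]
The uncorrected sequences of \cite[Théorème 0.1(ii)]{Iz} hold if and only if $\rho(T)=0$.
\end{theorem}

In particular $\Sha^2(\Gm)$ is always a power of $\Q/\Z$. This answers the question of Colliot-Thélène recorded in \cite[Remarque 5.19]{Iz}.

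\subsection{Notation}\label{notation}

\textbf{Abelian groups.} We write ${}_nB$, $B\{l\}$ and $B_{tors}$ for the $n$-torsion, the $l$-primary torsion and the torsion of $B$. We put $B_\wedge=\varprojlim B/n$, and $B^D$ is the group of continuous homomorphisms $B\to\Q/\Z$. Galois cohomology groups are discrete, and inverse limits carry the limit topology. A torsion group is of cofinite type if every ${}_nB$ is finite.

\medskip\noindent
\textbf{Higher local fields.} We fix fields $k=k_d,\dots,k_0$ such that $k_e$ is complete and discretely valued with residue field $k_{e-1}$. Either $k_0=\CC((t))$, or $d\ge1$ and $k_1$ is a $p$-adic field. The second case is referred to as ``$k_0$ finite''.

\medskip\noindent
\textbf{Setting.} The curve $X/k$ is smooth, projective and geometrically integral, and $K=k(X)$. The letter $v$ denotes a closed point, with completion $\OO_v\subset K_v$ and henselisation $\OO_v^h\subset K_v^h$. The fields $K$ and $K_v$ have cohomological dimension $d+2$. Cohomology is étale hypercohomology, and $H_c^q(U,-)$ is the cohomology on $X$ of the extension by zero. We put
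\[\Sha^q(A)=\ker\Big(H^q(K,A)\to\prod_vH^q(K_v,A)\Big),\]
and $\PP^q(A)$ is the restricted product of the $H^q(K_v,A)$ with respect to the images of the $H^q(\OO_v,A)$. Classes in these images are called unramified.

\medskip\noindent
\textbf{Complexes.} By truncating a free resolution, we take $C$ to be a bounded complex of $G$-lattices, where $G=\mathrm{Gal}(L/K)$ is finite. Let $U_0\subset X$ be the open set over which $L/K$ is unramified. The letters $U,V$ denote non-empty open subsets of $U_0$. We write $C^\vee=\mathrm{Hom}(C,\Z)$, $C(a)=C\otimes\Z(a)$ and $b=d+1-a$, so that $A=C(a)$ and $\tilde A=C^\vee(b)$.

Put $M_m=H^m(C)/H^m(C)_{tors}$ and $C_0=\bigoplus_mM_m[-m]$. Since $\Q[G]$ is semisimple, there are maps of complexes
\begin{equation}\label{isog}
C\to C_0,\qquad C_0\to C
\end{equation}
whose two composites are homotopic to multiplication by an integer $N>0$.

\subsection{Reminders on motivic complexes}

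For $a\geq 0$, $\Z(a)$ is the étale motivic complex. For $a<0$ we put $\Z(a)=\Q/\Z(a)[-1]$. We use the following standard facts in characteristic $0$; see the introduction of \cite{Iz} for references for the first two.
\begin{itemize}
\item[(M1)] We have $\Z(1)=\Gm[-1]$, and $\Z(a)\otimes^{\mathbf L}\Z/n=\mu_n^{\otimes a}$ compatibly with products.
\item[(M2)] If a lattice $M$ over a field $E$ is split by an extension of degree $m$, then $H^q(E,M(a))$ is torsion for $q>a$ and is killed by $m$ for $q=a+1$.
\item[(M3)] On smooth varieties, $H^q(-,\Z(a))$ is contravariant and homotopy invariant. It commutes with filtered limits with affine transition maps. By Galois descent and transfer, the same holds for $C(a)$.
\item[(M4)] Let $E$ be a totally imaginary number field and $\Sigma$ a finite set of finite places containing those above $p$. Let $G_\Sigma$ be the Galois group of the maximal extension unramified outside $\Sigma$. For $a\ge2$ we have $H^1(E,\Z(a))\otimes\Z_p\cong H^1(G_\Sigma,\Z_p(a))$. This follows from theorems of Quillen, Soulé and Rost--Voevodsky; see \cite[VI.8]{We}.
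\end{itemize}
We write $A/n=A\otimes^{\mathbf L}\Z/n=C\otimes\mu_n^{\otimes a}$. There are Kummer sequences
\begin{equation}\label{kummer}
0\to H^q(-,A)/n\to H^q(-,A/n)\xrightarrow{\partial}{}_nH^{q+1}(-,A)\to0 .
\end{equation}
Over $K_v$ and over $U$ their terms are finite. There we put $H^q(-,A_l)=\varprojlim H^q(-,A/l^e)$, a finitely generated $\Z_l$-module. Passing to the limit gives
\begin{equation}\label{ladic}
0\to\Lambda^q(A)\to H^q(-,A_l)\to\varprojlim{}_{l^e}H^{q+1}(-,A)\to0,
\end{equation}
where $\Lambda^q(A)$ is the $\Z_l$-span of the image of $H^q(-,A)$. The last term is torsion-free, and it vanishes if and only if $H^{q+1}(-,A)\{l\}$ is finite.

\section{\scshape Some preliminary results}

\subsection{Unramified classes and compact supports}

For $V\subset U$ we have the localisation sequences
\begin{gather}
\cdots\to H^q_c(V,A)\to H^q(U,A)\to\bigoplus_{v\notin U}H^q(K_v^h,A)\oplus\bigoplus_{v\in U\setminus V}H^q(\OO_v^h,A)\xrightarrow{\delta}H^{q+1}_c(V,A)\to\cdots,\label{loc1}\\
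H^q_c(V,A)\to H^q_c(U,A)\to\bigoplus_{v\in U\setminus V}H^q(\OO_v^h,A).\label{loc2}
\end{gather}
The first comes from the map $\iota_{V!}A\to R\iota_{U*}A$, where $\iota_V,\iota_U$ are the inclusions in $X$. Everything in this subsection also applies to $A/n$, which corresponds to the cone of $n$ on $C$, and to $A\otimes^{\mathbf L}\Q/\Z$.

\begin{lemma}\label{inj}
\leavevmode
\begin{itemize}
\item[(i)] The map $H^q(K_v^h,A)\to H^q(K_v,A)$ is injective.
\item[(ii)] For $v\in U_0$ and $\OO=\OO_v^h$ or $\OO_v$, the map $H^q(\OO,A)\to H^q(\mathrm{Frac}\,\OO,A)$ is injective.
\item[(iii)] The group $\Sha^q(A)$ is torsion. A torsion class in $H^q(K,A)$ that is unramified at all $v\in U$ comes from $H^q(U,A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The field $K_v$ is the filtered union of its smooth $K_v^h$-subalgebras $R$. Each has a $K_v$-point, hence a $K_v^h$-point by Greenberg's approximation theorem \cite{Gr}. So $H^q(K_v^h,A)\to H^q(R,A)$ has a retraction, and (M3) applies.

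(ii) The ring $\OO$ contains $k(v)$, and the restriction of $C$ to $\OO$ comes from $k(v)$. On smooth $k(v)$-varieties, cohomology with coefficients in $C(a)$ satisfies étale excision and homotopy invariance. By the Bloch--Ogus--Gabber theorem \cite[\S5]{CHK}, $H^q(R,A)\to H^q(\mathrm{Frac}\,R,A)$ is therefore injective for every local ring $R$ of such a variety. By Zariski's local uniformisation, $\OO$ is a filtered union of such rings.

(iii) By (i), an element of $\Sha^q(A)$ dies in a finite extension of $K$, so it is torsion. Let $x\in{}_nH^q(K,A)$ be unramified at $v$. By (ii), $x_v=\partial z$ for some $z\in H^{q-1}(\OO_v,A/n)=H^{q-1}(\OO_v^h,A/n)$. By (i), the restriction of $x$ to $K_v^h$ then comes from $\OO_v^h$. Spread $x$ out to an open subset of $U$. By excision, it extends over the finitely many remaining points.
\end{proof}

By (ii), the sequence \eqref{kummer} stays exact when $H$ is replaced by $\PP$. A \emph{compact lift} of $x\in H^q(K,A)$ over $U$ is a class $x_c\in H^q_c(U,A)$ with generic image $x$.

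\begin{lemma}\label{lift}
Every $x\in\Sha^q(A)$ has a compact lift over every $U$, and each such lift comes from a compact lift over any $V\subset U$. Any two compact lifts, once lifted to a small enough $V$, differ by an element of $\delta\big(\bigoplus_{v\notin V}H^{q-1}(K_v^h,A)\big)$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{inj}(i), (iii) and \eqref{loc1} with $V=U$. The second follows from Lemma \ref{inj}(i), (ii) and \eqref{loc2}. For the last, choose $V$ so that the two images in $H^q(V,A)$ agree, and use \eqref{loc1}.
\end{proof}

\subsection{Torsion in local motivic cohomology}

We need local motivic cohomology in low degrees to have no divisible torsion. For a $p$-adic field in weight $2$ this is Merkurjev's theorem \cite{Me}. Having no published reference in higher weight, we include a proof. The method of killing a Selmer group by a twist is that of Mazur and Rubin \cite{MR}.

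\begin{lemma}\label{character}
Let $E\supset\mu_{p^2}$ be a number field and $u\mid p$ a place with $[E:\Q]\ge2[E_u:\Q_p]+2$. There are a set $\Sigma$ as in (M4) and $\chi\in H^1(G_\Sigma,\Fp)$ with the following properties:
\begin{itemize}
\item[(a)] $\chi_u=0$, and $\chi_w\ne0$ for all $w\in\Sigma\setminus\{u\}$;
\item[(b)] if $\psi\in H^1(G_\Sigma,\Fp)$ and $\psi_w\in\Fp\chi_w$ for all $w\in\Sigma\setminus\{u\}$, then $\psi\in\Fp\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $\mu_p$ with $\Fp$. Consider a finite set $S$ of finite places containing those above $p$, together with lines $\ell_w\subset H^1(E_w,\Fp)$ for $w\in S\setminus\{u\}$. Let $\mathcal S$ be the group of $\psi\in H^1(G_S,\Fp)$ with $\psi_w\in\ell_w$ for these $w$. Its dual Selmer group $\mathcal S^*$ is defined by $\psi_u=0$ and $\psi_w\in\ell_w^\perp$. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} gives
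\[\dim\mathcal S-\dim\mathcal S^*=[E_u:\Q_p]+1-\tfrac12[E:\Q]\le0 .\]
Choose the data so that $\dim\mathcal S$ is minimal. We claim that $\mathcal S=0$.

Otherwise take non-zero $\psi\in\mathcal S$ and $\psi^*\in\mathcal S^*$. A group is not a union of two proper subgroups, so Chebotarev's theorem gives $w\notin S$ with $\psi_w\ne0$ and $\psi_w^*\ne0$. Add $w$ to $S$, with $\ell_w$ a ramified line. If $\phi$ lies in the new group, the reciprocity law gives $\phi_w\cup\psi^*_w=0$. Thus $\phi_w$ is unramified, hence zero. The new group is therefore contained in $\mathcal S$ and does not contain $\psi$. This contradicts minimality.

Choose $\alpha_w\in E_w^\times$ whose Kummer class spans $\ell_w$, and put $\alpha_u=1$. By Chebotarev's theorem in a ray class field, there are a place $w_0\notin S$ and $\alpha\in E^\times$ such that $\alpha\in\alpha_wE_w^{\times p}$ for $w\in S$, $\alpha$ is a uniformiser at $w_0$, and $\alpha$ is a unit at all other finite places. Take $\Sigma=S\cup\{w_0\}$ and let $\chi$ be the Kummer class of $\alpha$. Then (a) holds. For $\psi$ as in (b), write $\psi_{w_0}=c\chi_{w_0}$. Then $\psi-c\chi\in\mathcal S=0$.
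\end{proof}

\begin{lemma}\label{regulator}
If $F$ is a $p$-adic field and $a\ge2$, the image of $H^1(F,\Z(a))$ spans $H^1(F,\Q_p(a))$.
\end{lemma}

\begin{proof}
By corestriction we may assume $\mu_{p^2}\subset F$. Choose a dense number field $E\subset F$ large enough for Lemma \ref{character}, so that $E_u=F$, and take $\Sigma$ and $\chi$ from that lemma. Let $R=\Z_p[\zeta]$ with $\zeta$ of order $p$, and let $\varpi=\zeta-1$. Let $P$ be $R(a)$ twisted by the character $\zeta^\chi$. Its Cartier dual $W$ is $R[1/p]/R$, with $g$ acting by a unit congruent to $1-\chi(g)\varpi$ modulo $\varpi^2$.

Let $\Delta$ be $G_\Sigma$ or the absolute Galois group of $E_w$ for some $w\in\Sigma\setminus\{u\}$. Since $\chi|_\Delta\neq0$, we have $W^\Delta={}_\varpi W=\Fp$. Multiplication by $\varpi$ on $W$ therefore gives an exact sequence
\[0\to\Fp\,\chi|_\Delta\to H^1(\Delta,\Fp)\to{}_\varpi H^1(\Delta,W)\to0 .\]
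By (b), the map $H^1(G_\Sigma,W)\to\bigoplus_{w\in\Sigma\setminus\{u\}}H^1(E_w,W)$ is injective on $\varpi$-torsion, hence injective. So in the Poitou--Tate sequence
\[H^1(G_\Sigma,P)\to\bigoplus_{w\in\Sigma}H^1(E_w,P)\to H^1(G_\Sigma,W)^D,\]
the summands with $w\ne u$ already surject onto the last term. It follows that $H^1(G_\Sigma,P)$ surjects onto $H^1(F,P)=H^1(F,\Z_p(a))\otimes R$.

The extension $E'/E$ cut out by $\chi$ embeds in $F$, because $\chi_u=0$. The surjection above factors through $H^1(G'_\Sigma,\Z_p(a))\otimes R$, where $G'_\Sigma=\ker\chi$. Hence $H^1(G'_\Sigma,\Z_p(a))\to H^1(F,\Z_p(a))$ is surjective. Now apply (M4) to $E'$.
\end{proof}

\begin{proposition}\label{torsion}
Let $E=F((t_1))\cdots((t_e))$ with $F$ a $p$-adic field, and let $l$ be a prime.
\begin{itemize}
\item[(i)] For every lattice $M$ over $E$ and every $q\le a+1$, the group $H^q(E,M(a))\{l\}$ is finite.
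\item[(ii)] If $l\ne p$ and $r<a$, then $H^r(E,\Z(a))\otimes\Q_l/\Z_l=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Finite extensions of $E$ have the same form, and the groups in (i) are of cofinite type. By restriction and corestriction we may thus take $M=\Z$. By \eqref{ladic}, we must show that motivic classes span $H^r(E,\Q_l(a))$ for $r\le a$. Writing $t_I$ for the cup product of the $t_\nu$ with $\nu\in I$, we have
\[H^r(E,\Q_l(a))=\bigoplus_{I\subset\{1,\dots,e\}}t_I\cup H^{r-|I|}(F,\Q_l(a-|I|)).\]
By local duality and the Euler characteristic formula, a group $H^m(F,\Q_l(c))$ with $m\le c$ vanishes unless $m=c\in\{0,1\}$, or $m=1$, $c\ge2$ and $l=p$. In these cases it is spanned by motivic classes, by Kummer theory and Lemma \ref{regulator}. The $t_I$ are motivic, so (i) follows. If $l\neq p$ and $r<a$, all the summands vanish. Then $\Lambda^r(\Z(a))$ is finite, which gives (ii).
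\end{proof}

The next lemma controls the large primes. Related bounds in any dimension are proved in \cite{GKR}.

\begin{lemma}\label{large}
If $k_0$ is finite and $r<a$, then $H^r(X,\Q_l/\Z_l(a))=0$ for almost all $l$.
\end{lemma}

\begin{proof}
It suffices to treat the coefficients $\Z/l(a)$. By the Hochschild--Serre spectral sequence, it is then enough to show the following: for an abelian variety $J/k$ and integers $q<c$, the groups $H^q(k,\Z/l(c))$ and $H^q(k,{}_lJ(c))$ vanish for almost all $l$. We use induction along $k_0,\dots,k_d$.

Over a field with $Q$ elements we may assume $c\ge1$. The groups vanish when $l$ divides neither $Q^c-1$ nor the degree of the isogeny $1-Q^c\,\mathrm{Frob}_J$.

In the inductive step we may replace the field by a finite extension. By semistable reduction \cite{SGA}, we may then assume that ${}_lJ$ has a filtration with unramified quotients $\Z/l$, $\Z/l(1)$ and ${}_lJ_0$, for a fixed abelian variety $J_0$ over the residue field. For an unramified module $B$, the group $H^q(k_e,B(c))$ is an extension of $H^{q-1}(k_{e-1},B(c-1))$ by $H^q(k_{e-1},B(c))$. The induction hypothesis applies to both.
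\end{proof}

\section{\scshape Finite coefficients}

Let $r+s=d+2$. Local duality and Artin--Verdier duality \cite[Proposition 2.1]{Iz} give perfect pairings of finite groups
\begin{align*}
(\ ,\ )_v&:H^r(K_v,A/n)\times H^s(K_v,\tilde A/n)\to\Q/\Z,\\
(\ ,\ )_U&:H^{r+1}_c(U,A/n)\times H^s(U,\tilde A/n)\to\Q/\Z.
\end{align*}
They are stated in \cite{Iz} for modules, and extend to complexes by the five lemma. For $V\subset U$, the map $H_c^{r+1}(V,A/n)\to H_c^{r+1}(U,A/n)$ is adjoint to restriction. Moreover $K_v^h$ and $K_v$ have the same cohomology with finite coefficients, and
\begin{equation}\label{compat}
(\delta z,\eta)_U=\pm\sum_{v\notin U}(z_v,\eta_v)_v ,
\end{equation}
as in \cite[Proposition 4.3]{CTH}. The two results below are in \cite[\S2]{Iz} for modules. We need them for complexes.

\begin{proposition}\label{adelic}
With their restricted product topologies, $\PP^r(A/n)$ and $\PP^s(\tilde A/n)$ are Pontryagin dual under $\sum_v(\ ,\ )_v$.
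\end{proposition}

\begin{proof}
Let $v\in U_0$. The unramified subgroups are orthogonal, since $k(v)$ has cohomological dimension $d+1$. The quotient $H^r(K_v,A/n)/H^r(\OO_v,A/n)$ is $H^{r-1}(k(v),(A/n)(-1))$. By duality over $k(v)$, it has the same order as $H^s(\OO_v,\tilde A/n)$. So the unramified subgroups are exact annihilators of each other.
\end{proof}

\begin{theorem}\label{finite}\textbf{(Poitou--Tate with finite coefficients)}
\begin{itemize}
\item[(i)] The sequence $H^r(K,A/n)\to\PP^r(A/n)\to H^s(K,\tilde A/n)^D$ is exact.
\item[(ii)] The formula $(x,\eta)\mapsto(x_c,\eta)_U$, where $x_c$ is a compact lift of $x$, defines a perfect pairing of finite groups $\Sha^{r+1}(A/n)\times\Sha^s(\tilde A/n)\to\Q/\Z$.
\end{itemize}
\end{theorem}

\begin{proof}
Write \eqref{loc1} for $A/n$ and take the inverse limit over $V$. All terms are finite, so we get an exact sequence
\[H^r(U,A/n)\to\prod_{v\notin U}H^r(K_v,A/n)\times\prod_{v\in U}H^r(\OO_v,A/n)\to H^s(K,\tilde A/n)^D\to H^{r+1}(U,A/n)\to\cdots\]
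with continuous maps. The direct limit over $U$ gives (i), and identifies $\Sha^{r+1}(A/n)$ with the cokernel of $\PP^r(A/n)\to H^s(K,\tilde A/n)^D$.

The image of this last map is open, since $H^{r+1}(U,A/n)$ is finite. It is therefore closed, and its annihilator is $\Sha^s(\tilde A/n)$. Hence the cokernel is $\Sha^s(\tilde A/n)^D$, which is finite by Lemma \ref{inj}(iii). If $\phi\in H^s(K,\tilde A/n)^D=\varprojlim_V H^{r+1}_c(V,A/n)$ maps to $x$, its components are compact lifts of $x$. By Lemma \ref{lift} and \eqref{compat}, any other compact lift gives the same value on $\eta$.
\end{proof}

\section{\scshape Complexes of tori}

Fix $i\in\Z$ and put $j=d+4-i$, $r=i-1$ and $s=j-1$, so that $r+s=d+2$. Throughout this section we assume:
\begin{quote}
\textbf{(H)} \emph{Either $k_0$ is finite, or $H^{i-q}(C)$ is finite for all $q\in\{1,\dots,d+3\}\setminus\{a+1,a+2\}$.}
\end{quote}
This condition is unchanged when $(C,a,i)$ is replaced by $(C^\vee,b,j)$, so the roles of $A$ and $\tilde A$ can be exchanged. It implies that
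\begin{equation}\label{key}
H^q(K_v,M_{i-q}(a))\{l\}\text{ is finite for all }v,\text{ all }l\text{ and all }q\le a+1 .
\end{equation}
Indeed, if $k_0$ is finite this is Proposition \ref{torsion}. For $q=a+1$ it follows from (M2). For $q\notin\{1,\dots,d+3\}$ the cohomology group is torsion-free by \eqref{kummer}. In the remaining cases $M_{i-q}=0$.

\begin{proposition}\label{local}\textbf{(Local duality)}
Under (H), the subgroups $H^r(K_v,A)/n$ and $H^s(K_v,\tilde A)/n$ are exact annihilators of each other for $(\ ,\ )_v$.
\end{proposition}

\begin{proof}
We may assume that $n$ is a power of a prime $l$. We first show that $\Lambda^r(A)\otimes\Q$ and $\Lambda^s(\tilde A)\otimes\Q$ are orthogonal complements for the perfect pairing between $H^r(K_v,A_l)\otimes\Q$ and $H^s(K_v,\tilde A_l)\otimes\Q$. By \eqref{isog} we may assume $C=M_{i-q}[q-i]$. If $q\le a+1$, the first subspace is the whole space by \eqref{key} and \eqref{ladic}. The second is zero by (M2), since $d+3-q>b$. If $q\ge a+2$, then $d+4-q\le b+1$ and the same argument applies with the roles exchanged.

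We pass to finite coefficients as in \cite[Proposition 3.8]{BK}. The Pontryagin dual of $H^r(K_v,A_l)$ is $H^s(K_v,\tilde A\otimes^{\mathbf L}\Q_l/\Z_l)$. Its subgroup $H^s(K_v,\tilde A)\otimes\Q_l/\Z_l=\ker\partial$ has as annihilator the set of elements orthogonal to $\Lambda^s(\tilde A)$. This set is $\Lambda^r(A)$, because the last term of \eqref{ladic} is torsion-free. By biduality, the annihilator of $\Lambda^r(A)$ is $\ker\partial$. Thus $\eta\in H^s(K_v,\tilde A/n)$ is orthogonal to $H^r(K_v,A)/n$ if and only if $\partial\eta=0$.
\end{proof}

\begin{lemma}\label{image}
Assume (H), and let $I$ be the image of $H^i(U,A)\to\prod_vH^i(K_v,A)$, the product being over all closed points of $X$. Then ${}_nI$ and $\Sha^i(A)/n$ are finite for all $n$.
\end{lemma}

\begin{proof}
Let $Z(C)$ be the kernel of this map. In the exact sequence
\[{}_nH^i(U,A)\to{}_nI\to Z(C)/n\to H^i(U,A)/n\]
the outer terms are finite. So ${}_nI$ is finite if and only if $Z(C)/n$ is. By Lemma \ref{inj}(iii), $Z(C)$ surjects onto $\Sha^i(A)$. It therefore suffices to treat $Z(C)/n$.

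By \eqref{isog}, the map $Z(C)\to Z(C_0)$ has kernel in the finite group ${}_NH^i(U,A)$, and its cokernel is a quotient of $Z(C_0)/N$. We may thus assume $C=M[q-i]$ with $M=M_{i-q}$, and we must show that ${}_lI$ is finite for each prime $l$.
\begin{itemize}
\item Let $q\le a+1$. By \eqref{key}, the $l$-torsion of $H^q(K_v,M(a))$ injects into $H^q(K_v,M(a)_l)$. So ${}_lI$ injects into the image of $H^q(U,M(a)_l)$ in $\prod_vH^q(K_v,M(a)_l)$. That image is a finitely generated $\Z_l$-module, so ${}_lI$ is finite.
\item Let $q\ge a+2$, and put $W=M\otimes\Q/\Z(a)$. By (M2) and Lemma \ref{inj}(ii), the map $H^{q-1}(-,W)\to H^q(-,M(a))$ is bijective over $K$, $K_v$ and $\OO_v$. So a class in $H^q(U,M(a))$ gives a class in $H^{q-1}(K,W)$ that is unramified on $U$, and this extends to $U$. Hence $I$ is a subquotient of $H^{q-1}(U,W)$, which is torsion of cofinite type.\qedhere
\end{itemize}
\end{proof}

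We give $\PP^s(\tilde A)/n$ the topology induced from $\PP^s(\tilde A/n)$, and ${}_n\PP^i(A)$ the quotient topology from $\PP^r(A/n)$.

\begin{proposition}\label{selmer}
Under (H), the groups ${}_n\PP^i(A)$ and $\PP^s(\tilde A)/n$ are Pontryagin dual, and the following sequences are exact:
\begin{gather}
{}_nH^i(K,A)\to{}_n\PP^i(A)\to\Sel^s_n(\tilde A)^D\to\Sha^s(\tilde A/n)^D\to0,\label{s1}\\
0\to\Sha^s(\tilde A/n)\to\Sel^s_n(\tilde A)\to\PP^s(\tilde A)/n\to({}_nH^i(K,A))^D\to({}_n\Sha^i(A))^D\to0.\label{s2}
\end{gather}
\end{proposition}

\begin{proof}
The subgroup $\PP^r(A)/n$ of $\PP^r(A/n)$ consists of the families whose components are all killed by $\partial$. The same holds for $\tilde A$. The first assertion now follows from Propositions \ref{adelic} and \ref{local}.

Let $\mathcal I$ and $\mathcal J$ be the images of ${}_nH^i(K,A)$ and $\Sel_n^s(\tilde A)$ in these two groups. The families unramified on $U$ form an open subgroup of ${}_n\PP^i(A)$. By Lemmas \ref{inj}(iii) and \ref{image}, it meets $\mathcal I$ in a finite set. So $\mathcal I$ is discrete, hence closed. The same is true of $\mathcal J$, since $H^s(U,\tilde A/n)$ is finite.

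An element of $\PP^s(\tilde A)/n$ is orthogonal to $\mathcal I$ if and only if it is orthogonal to $H^r(K,A/n)$. By Theorem \ref{finite}(i), this means that it comes from a global class, which then lies in $\Sel^s_n(\tilde A)$. Thus $\mathcal I^\perp=\mathcal J$, and $\mathcal J^\perp=\mathcal I$ because $\mathcal I$ is closed. Both sequences follow, since characters of a closed subgroup extend to the whole group.
\end{proof}

We now define the global pairing. Let $x\in\Sha^i(A)$ and $\eta\in\Sel^s_n(\tilde A)$. Extend $\eta$ to some $U$, take a compact lift $x_c\in H^i_c(U,A)$, and put
\[[x,\eta]=(x_c\bmod n,\ \eta)_U .\]
By Lemma \ref{lift} and \eqref{compat}, other choices change this by a sum of terms $(z_v\bmod n,\eta_v)_v$ with $z_v\in H^r(K_v,A)$. These vanish by Proposition \ref{local}. We obtain a bilinear pairing between $\Sha^i(A)$ and $\varinjlim_n\Sel^s_n(\tilde A)$. The latter group is an extension of $\Sha^j(\tilde A)$ by the divisible group $H^s(K,\tilde A)\otimes\Q/\Z$. Since $x$ is torsion, $[x,\eta]$ depends only on $x$ and $y=\partial\eta$. We denote it by $\langle x,y\rangle$.

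\begin{theorem}\label{duality}\textbf{(Poitou--Tate duality)}
Under (H), $\langle\ ,\ \rangle$ induces a perfect pairing of finite groups
\[\overline{\Sha^i(A)}\times\overline{\Sha^j(\tilde A)}\to\Q/\Z .\]
\end{theorem}

\begin{proof}
\emph{Step 1: if $x$ is orthogonal to ${}_n\Sha^j(\tilde A)$, then $x\in n\Sha^i(A)$.}
We have $[x,\eta]=0$ for all $\eta\in\Sel^s_n(\tilde A)$. Taking $\eta\in\Sha^s(\tilde A/n)$, Theorem \ref{finite}(ii) shows that $x\bmod n=0$. So $x=nx'$ with $x'\in H^i(K,A)$, and $(x'_v)\in{}_n\PP^i(A)$.

Let $\eta\in\Sel^s_n(\tilde A)$, and choose $U$ to which $x'$ and $\eta$ extend. Represent
\[\lambda:R\Gamma(U,A)\to\bigoplus_{v\notin U}R\Gamma(K_v^h,A)\]
by a map of complexes of torsion-free groups. Its fibre computes $H^*_c(U,A)$. Let $c$ be a cocycle representing $x'$. By Lemma \ref{inj}(i), $n\lambda(c)$ is the coboundary of a cochain $u$. The pair $(nc,u)$ defines a compact lift of $x$. Its reduction modulo $n$ is $(0,u\bmod n)$, whose class is $\pm\delta z$ for the class $z$ of $u\bmod n$. By construction $\partial z_v=x'_v$. So \eqref{compat} gives
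\[0=[x,\eta]=\pm\sum_{v\notin U}(z_v,\eta_v)_v .\]
For $v\in U$, the class $x'_v$ has an unramified preimage under $\partial$, which pairs trivially with $\eta_v$. Hence $(x'_v)$ is orthogonal to $\eta$. By \eqref{s1}, some $x''\in{}_nH^i(K,A)$ has the same localisations as $x'$. Then $x'-x''\in\Sha^i(A)$ and $x=n(x'-x'')$.

\emph{Step 2: duality at each prime.}
Let $B$ be an $l$-primary torsion group with $B/l$ finite. Write $B=B_0+lB$ with $B_0$ finite, say killed by $l^e$. Then $l^eB$ is divisible and has finite index. So $\overline B$ is finite and $\bigcap_nnB=B_{div}$. By Lemma \ref{image}, this applies to $\Sha^i(A)\{l\}$ and $\Sha^j(\tilde A)\{l\}$.

The pairing kills divisible subgroups, since both groups are torsion. By Step 1, $\overline{\Sha^i(A)}\{l\}$ injects into the dual of $\overline{\Sha^j(\tilde A)}\{l\}$. Exchanging $A$ and $\tilde A$ gives the opposite inequality of orders. So the $l$-primary pairing is perfect.

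\emph{Step 3: $\overline{\Sha^i(A)}\{l\}=0$ for almost all $l$.}
By \eqref{isog} it suffices to consider $\Sha^q(M(a))$ with $M=M_{i-q}$. By Step 2 and symmetry we may assume $q\le a+1$. If $q=a+1$, this group is killed by $|G|$. If $q\notin\{1,\dots,d+3\}$, it is zero. By (H), the only remaining case is that $k_0$ is finite and $q\le a$.

For $l\nmid|G|$ we may pass to $L$ and assume $M=\Z$. Let $l\ne p$, and lift an element of $\Sha^q(\Z(a))\{l\}$ to $H^{q-1}(K,\Q_l/\Z_l(a))$. By Proposition \ref{torsion}(ii), the lift is locally trivial. It therefore comes from $H^{q-1}(X,\Q_l/\Z_l(a))$, which is zero for almost all $l$ by Lemma \ref{large}.
\end{proof}

\begin{theorem}\label{sequence}\textbf{(Poitou--Tate exact sequence)}
Under (H), there is an exact sequence
\begin{align*}
0\to\varprojlim_n\Sha^{i-1}(A/n)&\to\Sel^{i-1}(A)\to\PP^{i-1}(A)_\wedge\to\mathcal H^j(\tilde A)^D\\
&\to\mathcal H^i(A)\to\PP^i(A)_{tors}\to\Sel^{j-1}(\tilde A)^D\to\varinjlim_n\Sha^i(A/n)\to0 .
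\end{align*}
\end{theorem}

\begin{proof}
The group $\Sel_n^r(A)$ is an extension of ${}_n\Sha^i(A)$ by $H^r(K,A)/n$. By Theorem \ref{duality}, $\Sha^i(A)$ is the sum of a divisible group and a finite group. So the system $(\Sel^r_n(A))_n$ is Mittag-Leffler, and there is an exact sequence
\begin{equation}\label{sel}
0\to H^r(K,A)_\wedge\to\Sel^r(A)\to\varprojlim_n{}_n\Sha^i(A)\to0 .
\end{equation}
The same holds for $\tilde A$. In particular $\Sel^s(\tilde A)^D=\varinjlim\Sel_n^s(\tilde A)^D$. The direct limit of \eqref{s1}, together with Theorem \ref{finite}(ii), gives exactness from $\PP^i(A)_{tors}$ onwards.

Now write \eqref{s2} with $A$ and $\tilde A$ exchanged. Its first three terms form Mittag-Leffler systems, and so do their quotients. The inverse limit is therefore exact:
\begin{equation}\label{limit}
0\to\varprojlim_n\Sha^r(A/n)\to\Sel^r(A)\to\PP^r(A)_\wedge\to(H^j(K,\tilde A)_{tors})^D\to\Sha^j(\tilde A)^D\to0 .
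\end{equation}
So $\PP^r(A)_\wedge$ maps into $\mathcal H^j(\tilde A)^D$, with cokernel $\overline{\Sha^j(\tilde A)}{}^D$. Theorem \ref{duality} identifies this cokernel with $\overline{\Sha^i(A)}$, which is the kernel of $\mathcal H^i(A)\to\PP^i(A)_{tors}$.
\end{proof}

For a single lattice, (H) holds in degrees $a+1$ and $a+2$ for both kinds of $k_0$, and the two sequences can be joined.

\begin{corollary}\label{lattice}
Let $M$ be a lattice over $K$ and $A=M(a)$. There is an exact sequence
\begin{align*}
0\to\varprojlim_n\Sha^a(A/n)&\to H^a(K,A)_\wedge\to\PP^a(A)_\wedge\to\mathcal H^{b+2}(\tilde A)^D\\
&\to H^{a+1}(K,A)\to\PP^{a+1}(A)\to\Sel^{b+1}(\tilde A)^D\\
&\to H^{a+2}(K,A)\to\PP^{a+2}(A)_{tors}\to(H^b(K,\tilde A)_\wedge)^D\to H^{a+3}(K,A).
\end{align*}
The groups $\Sha^{a+2}(A)$ and $\Sha^{b+2}(\tilde A)$ are of cofinite type and have the same corank at every prime.
\end{corollary}

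\begin{proof}
By (M2), the groups $H^{a+1}(K,A)$, $\PP^{a+1}(A)$ and $H^{b+1}(K,\tilde A)$ have finite exponent. So $\mathcal H^{a+1}(A)=H^{a+1}(K,A)$, and \eqref{sel} gives $\Sel^a(A)=H^a(K,A)_\wedge$ and $\Sel^b(\tilde A)=H^b(K,\tilde A)_\wedge$. The Kummer sequences for $H$ and $\PP$ give
\[\varinjlim\Sha^{a+1}(A/n)=\Sha^{a+2}(A),\qquad\varinjlim\Sha^{a+2}(A/n)\subset H^{a+3}(K,A).\]
Join the sequence of Theorem \ref{sequence} for $i=a+1$ to the second line of the one for $i=a+2$.

The group $\Sha^{a+2}(A)=\Sha^{a+1}(M\otimes\Q/\Z(a))$ is of cofinite type by Lemma \ref{inj}(iii), and likewise for $\tilde A$. By Theorem \ref{finite}(ii), the dual of $\Sha^{b+2}(\tilde A)=\varinjlim\Sha^{b+1}(\tilde A/n)$ is $\varprojlim\Sha^{a+1}(A/n)$. This is the kernel of $\Sel^{a+1}(A)\to\PP^{a+1}(A)$. By \eqref{sel}, it maps to $\varprojlim{}_n\Sha^{a+2}(A)$ with kernel and cokernel of finite exponent. So the coranks agree.
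\end{proof}

Theorem \ref{B}(ii) is the case $A=\check T(1)=T[-1]$, where $\check T$ is the cocharacter lattice. Indeed $\PP^{d+2}(\tilde T/n)$ is a direct sum, so $\Sha^{d+3}(\tilde T)=\varinjlim\Sha^{d+2}(\tilde T/n)$, whose dual is $\varprojlim\Sha^1(A/n)$.

\section{\scshape Counterexamples when $k_0=\CC((t))$}

\begin{theorem}\label{sharp}\textbf{(Optimality of the range of degrees)}
Let $k=\CC((t_0))\cdots((t_d))$, let $Y$ be a complex elliptic curve, and let $X=Y_k$. Let $0\le a\le d+1$ and $i\in\{1,\dots,d+3\}\setminus\{a+1,a+2\}$. There is a lattice $M$ over $K$ such that exactly one of $\overline{\Sha^i(M(a))}$ and $\overline{\Sha^{d+4-i}(M^\vee(b))}$ is zero.
\end{theorem}

\begin{proof}
By symmetry we may assume $1\le i\le a$. Let $G=(\Z/2)^2$ be the Galois group of multiplication by $2$ on $Y$. We trivialise the Tate twists of torsion sheaves using the roots of unity of $\CC$.

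\emph{Step 1.} Let $M$ be any $G$-lattice and $W=M\otimes\Q/\Z$. We claim that
\begin{equation}\label{const}
\Sha^q(W)\cong\bigoplus_{|I|=q-1}H^1(Y,W),\qquad I\subset\{0,\dots,d\}.
\end{equation}
By Lemma \ref{inj}, $\Sha^q(W)$ is the generic image of the classes in $H^q(X,W)$ that vanish at every closed point. The Künneth formula gives $H^q(X,W)=\bigoplus_It_I\cup H^{q-|I|}(Y,W)$.

Each map $\mathrm{Spec}\,k(v)\to Y$ extends to the valuation ring of rank $d+1$ of $k(v)$, which is strictly henselian. So the terms coming from $H^1(Y,W)$ and $H^2(Y,W)$ vanish at every $v$, and $M$ splits over every $K_v$. The sum of the terms coming from $H^0(Y,W)$ injects into the cohomology of the origin. The terms coming from $H^2(Y,W)$ die over $\CC(Y)$. The sum of those coming from $H^1(Y,W)$ injects into the cohomology of the field $\CC(Y)((t_0))\cdots((t_d))\supset K$. This proves \eqref{const}.

By Poincaré duality $H^2(Y(\CC),M)=M_G$. Hence
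\[\overline{H^1(Y,W)}=H^2(Y(\CC),M)_{tors}=\hat H^{-1}(G,M).\]

\emph{Step 2.} We show that $H^r(K_v,\Z(a))$ is divisible for $r<a$. Write $K_v=\CC((u_0))\cdots((u_{d+1}))$. The reduction modulo $n$ of a class $x$ is $\sum_{|I|=r}c_Iu_I$, with $c_I\in H^0(\CC,\Z/n(a-r))$. Multiply $x$ by the $u_\nu$ with $\nu\notin I$, and take the $d+2$ successive motivic residues. This gives a class in $H^0(\CC,\Z(a-r))$ reducing to $\pm c_I$. That class is defined over a finitely generated field $E$, and $H^0(E,\hat\Z(a-r))=0$. So every $c_I$ is zero, and $x$ is divisible by $n$.

It follows that $H^{i-1}(K_v,W)\to H^i(K_v,M(a))$ is injective. So $\Sha^i(M(a))$ is a quotient of $\Sha^{i-1}(W)$.

\emph{Step 3.} Choose $M$ so that there is an exact sequence $0\to M^\vee\to\Z[G]^2\to\Z[G]\to\Z\to0$. Then
\[\hat H^{-1}(G,M)=H^1(G,\Z)=0,\qquad\hat H^{-1}(G,M^\vee)=H_2(G,\Z)=\Z/2 .\]
By Steps 1 and 2, $\Sha^i(M(a))$ is divisible. On the other hand, (M2) gives $\Sha^{d+4-i}(M^\vee(b))=\Sha^{d+3-i}(M^\vee\otimes\Q/\Z)$. By Step 1, its quotient by its divisible part is $(\Z/2)^{\binom{d+1}{i-1}}\ne0$.
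\end{proof}

\begin{remark}
For $a=i=1$ we get a torus with $\Sha^0(T)=0$ and $\Sha^{d+3}(\tilde T)$ not divisible. So the hypothesis of \cite[Théorème 4.16(i)]{Iz}, which is not repeated in the introduction of that paper, cannot be omitted when $k_0=\CC((t))$.
\end{remark}

\section{\scshape The second Tate--Shafarevich group of a torus}

For a projective curve $Y$, let $\mathcal C(Y)\subset H^1(Y,\Q/\Z)$ and $\mathcal B(Y)\subset\Br(Y)$ be the subgroups of classes that vanish at every closed point. If $Y$ is smooth and connected, they are the groups $\Sha^1(\Q/\Z)$ and $\Sha^2(\Gm)$ of its function field.

Call a regular projective model of a curve \emph{split} if its special fibre is a reduced normal crossings divisor, with smooth geometrically connected components and rational double points. The next proposition extends to such models the residue argument used for smooth models in \cite[\S5.1]{Iz}.

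\begin{proposition}\label{step}
Let $\kappa$ be a field of characteristic $0$, and let $\mathcal Y$ be a split model over $\kappa[[t]]$ of a smooth projective curve $Y$. Let $Z$ be the normalisation and $\Gamma$ the dual graph of the special fibre $Y_s$. There is a canonical exact sequence
\[0\to H^1(\Gamma,\Q/\Z)\to\mathcal C(Y)\to\mathcal C(Z)\to0 .\]
If $\kappa$ is complete for a discrete valuation, there is also a canonical exact sequence
\[0\to\mathcal B(Z)\to\mathcal B(Y)\to\mathcal C(Z)\to0 .\]
\end{proposition}

\begin{proof}
The groups $H^1(\mathcal Y,\Q/\Z)$ and $\Br(\mathcal Y)$ inject into the corresponding groups of $Y$. They are isomorphic to those of $Y_s$, by proper base change and \cite[Théorème 3.1]{Gro}. Every closed point of $Y$ specialises to $Y_s$, and every closed point of $Y_s$ lies on a regular horizontal divisor. So a class on $\mathcal Y$ vanishes at all closed points of $Y$ if and only if it does so on $Y_s$. Thus the classes of $\mathcal C(Y)$ and $\mathcal B(Y)$ that extend to $\mathcal Y$ form the groups $\mathcal C(Y_s)$ and $\mathcal B(Y_s)$.

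Normalisation gives exact sequences, with sums over the double points,
\begin{gather*}
0\to H^1(\Gamma,\Q/\Z)\to H^1(Y_s,\Q/\Z)\to H^1(Z,\Q/\Z)\to\textstyle\bigoplus H^1(\kappa,\Q/\Z),\\
0\to\Br(Y_s)\to\Br(Z)\to\textstyle\bigoplus\Br(\kappa).
\end{gather*}
Points of $Y_s$ lift to $Z$ with the same residue field. So $\mathcal B(Y_s)=\mathcal B(Z)$, and $\mathcal C(Y_s)$ is an extension of $\mathcal C(Z)$ by $H^1(\Gamma,\Q/\Z)$.

A smooth closed point $z$ of $Y_s$ lifts to a point $y$ of $Y$ that is unramified over $\kappa((t))$. For a class on $Y$, the value at $z$ of its residue is the residue of its value at $y$. Hence classes in $\mathcal C(Y)$ have zero residues, and by purity they extend to $\mathcal Y$. This gives the first sequence.

In the same way, the residue of a class in $\mathcal B(Y)$ along a component is a character $\chi$ that vanishes at almost all closed points. We claim that it is unramified and vanishes at every closed point $z$. Let $n$ be its order. On a punctured Nisnevich neighbourhood of $z$, write
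\[\chi=\chi_0+\zeta\cup(\pi),\qquad\chi_0\in H^1(\kappa(z),\Z/n),\quad\zeta\in H^0(\kappa(z),\Z/n(-1)),\]
where $\pi$ is a local parameter. By the implicit function theorem, $\pi$ takes every small value at a $\kappa(z)$-point of this neighbourhood. So $\chi_0+\zeta\cup(c)=0$ for all small $c\in\kappa(z)^\times$. Every class modulo $n$-th powers has small representatives. Taking the classes of $1$ and of a uniformiser of $\kappa(z)$ gives $\chi_0=0$ and $\zeta=0$, as claimed.

Residues thus define a map $\mathcal B(Y)\to\mathcal C(Z)$, whose kernel is $\mathcal B(Y_s)$ by purity. It is surjective: for $\chi\in\mathcal C(Y)$, the class $\chi\cup(t)$ lies in $\mathcal B(Y)$ and has residue $\pm\chi|_Z$.
\end{proof}

Let $T$ be a torus split by a finite Galois extension $L/K$ with group $G$. Let $k'$ be the constant field of $L$, and $X_d$ the smooth projective curve with function field $L$. After enlarging $k'$, we define by descending induction a $G$-equivariant split model of $X_e$ over the ring of integers of $k'_e$. We let $\Gamma_e$ be the dual graph of its special fibre, and $X_{e-1}$ the normalisation of that fibre. The last model is taken at $e=1$ if $k_0$ is finite, and at $e=0$ if $k_0=\CC((t))$. In the second case $X_{-1}$ is a complex curve.

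Such models exist. Mark enough points of $X_e$ in a $G$-stable way, and extend $k'_e$ so that the marked curve has a stable model. After a further extension, the minimal desingularisation is split, and it is equivariant by uniqueness. These extensions can be taken Galois over $k_e$ and lifted to extensions that are unramified at all higher levels, so the earlier models remain split. We replace $L$ by the resulting constant extension. Put
\[h_e=\dim_\Q\big(\check T\otimes H^1(\Gamma_e,\Q)\big)^G,\qquad h_{-1}=\dim_\Q\big(\check T\otimes H^1(X_{-1}(\CC),\Q)\big)^G,\]
with the convention $h_0=h_{-1}=0$ when $k_0$ is finite.

\begin{theorem}\label{corank}\textbf{(Structure of $\Sha^2$)}
Let
\[\rho(T)=(d+1)(h_{-1}+h_0)+\sum_{e=1}^d(d-e)\,h_e .\]
Then $\Sha^2(T)\cong(\Q/\Z)^{\rho(T)}\oplus\Sha^{d+1}(\tilde T)^D$ and $\Sha^{d+2}(\tilde T)\cong(\Q/\Z)^{\rho(T)}\oplus\Sha^1(T)^D$. In particular $\Sha^2(\Gm)\cong(\Q/\Z)^{\rho(\Gm)}$.
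\end{theorem}

\begin{proof}
By Theorem \ref{duality} and Corollary \ref{lattice}, it suffices to show that $\Sha^2(T)$ has corank $\rho(T)$ at each prime $l$. The functor $V_l=\mathrm{Hom}(\Q_l/\Z_l,-)\otimes\Q$ is exact on torsion groups of cofinite type. Put
\[c_e=\dim(\check T\otimes V_l\,\mathcal C(X_e))^G,\qquad\beta_e=\dim(\check T\otimes V_l\,\mathcal B(X_e))^G .\]
By restriction and corestriction, the required corank is $\beta_d$. Whenever $k_{e-1}$ is neither finite nor $\CC$, Proposition \ref{step} gives
\[c_e=c_{e-1}+h_e,\qquad\beta_e=\beta_{e-1}+c_{e-1}.\]
It remains to find the initial values.
\begin{itemize}
\item Let $k_1$ be $p$-adic. Then $\mathcal B(X_1)=0$ by \cite[Proposition 3.4]{HS}. Saito's description of completely split coverings \cite[Chapter II, \S2]{Sa} gives $\mathcal C(X_1)=H^1(\Gamma_1,\Q/\Z)$. So $\beta_1=0$ and $c_1=h_1$.
\item Let $k_0=\CC((t))$. Then $\mathcal C(X_{-1})=H^1(X_{-1}(\CC),\Q/\Z)$, so the first sequence of Proposition \ref{step} gives $c_0=h_{-1}+h_0$. By Theorem \ref{finite}(ii) with $d=0$, the $G$-modules ${}_n\mathcal B(X_0)$ and ${}_n\mathcal C(X_0)$ are dual. Since $\check T\otimes\Q$ is self-dual, $\beta_0=c_0$.
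\end{itemize}
In both cases the recurrence gives $\beta_d=\rho(T)$. The last assertion holds because $H^{d+1}(K,\Z(d))=0$.
\end{proof}

The next corollary concerns the parts of the sequences of \cite[Théorème 0.1(ii)]{Iz} for which the vanishing of $\Sha^2(L,\Gm)$ matters.

\begin{corollary}\label{criterion}
For a $K$-torus $T$, the following are equivalent:
\begin{itemize}
\item[(i)] $\rho(T)=0$;
\item[(ii)] the natural maps fit into an exact sequence
\[\PP^0(T)_\wedge\to H^{d+2}(K,\tilde T)^D\to H^1(K,T)\to\PP^1(T)\to H^{d+1}(K,\tilde T)^D;\]
\item[(iii)] the natural maps fit into an exact sequence
\[\PP^{d+1}(\tilde T)\to H^1(K,T)^D\to H^{d+2}(K,\tilde T)\to\PP^{d+2}(\tilde T)_{tors}.\]
\end{itemize}
\end{corollary}

\begin{proof}
If $\rho(T)=0$, then $\Sha^2(T)$ and $\Sha^{d+2}(\tilde T)$ are finite. By \eqref{sel}, Corollary \ref{lattice} for $\check T(1)$ and for $\tilde T$ then gives (ii) and (iii).

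Suppose $\rho(T)>0$. By \eqref{limit}, the cokernel of the first map in (ii) is $\Sha^{d+2}(\tilde T)^D$, which contains $\hat\Z$. The kernel of the last map in (iii) contains $\Q/\Z$. Since $H^1(K,T)$ has finite exponent, neither sequence can be exact.
\end{proof}

\begin{example}
Let $X$ be obtained by base change from a Tate curve over the $p$-adic field $k_1$. For $T=\Gm$ we have $h_1=1$ and all other $h_e$ vanish, so $\Sha^2(\Gm)\cong(\Q/\Z)^{d-1}$. If $k_0=\CC((t))$ and $X$ comes from a complex curve of genus $g$, then $\Sha^2(\Gm)\cong(\Q/\Z)^{2g(d+1)}$.
\end{example}

\end{document}
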